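\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{notation}[lem]{Notation}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tate}{\smash{\widehat{\operatorname{Ext}}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
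\newcommand{\catpc}{\mathcal{P}_C}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Nonvanishing of Tate cohomology without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative tensor nilpotence theorem for minimal complexes over commutative artinian rings, and we use it to detect Tate cohomology of modules that need not be periodic. It yields the generalized Auslander--Reiten conjecture for two classes of such modules. In particular, commutativity excludes resolutions of the kind that Schulz used to disprove the conjecture for noncommutative rings. We also determine when a quantum exterior algebra can act freely by matrices over the maximal ideal of a commutative artinian ring.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the degrees in which Tate cohomology can vanish. Throughout, $k$ is a field and $(R,\fm)$ is a commutative noetherian local ring. The phrase ``local $k$-algebra'' includes the assumption that the residue field is $k$.

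Avramov and Martsinkovsky~\cite{AM} show that a module $M$ of finite G-dimension has finite projective dimension if $\tate^0_R(M,M)=0$. Sather-Wagstaff, Sharif and White~\cite[Thm.~C]{SSW} extend this to Tate cohomology with respect to a semidualizing module. The corresponding problem in positive degrees is much harder. The \emph{Auslander--Reiten conjecture}~\cite{ADS,AR} predicts that a finitely generated module $M$ is free if $\ext^j_R(M,M\oplus R)=0$ for all $j\geq1$. Its \emph{generalized} form predicts that $M$ has finite projective dimension if this vanishing holds for $j\gg0$.

The generalized form is known for modules of finite complete intersection dimension~\cite{AB} and for modules of reducible complexity~\cite{Be}. In both cases the hypothesis supplies self-extensions that act nontrivially on the resolution. Over noncommutative rings the generalized form is false. Let $q\in k^\times$ and set
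$$\Lambda_q=k\langle x,y\rangle/(x^2,\ y^2,\ yx+qxy).$$
Schulz~\cite{Sch} showed that, when $q$ is not a root of unity, the module resolved by the differentials $x+q^jy$ has no self-extensions in degrees above one. The original conjecture was recently disproved for Artin algebras as well~\cite{OAI}. For commutative artinian Gorenstein rings, B\"ohmler and Marczinzik~\cite{BM} found a nonfree module with no self-extensions in degrees one and two.

Differentials of Schulz's shape do occur over commutative rings. They give the nonperiodic modules with constant Betti numbers of Gasharov and Peeva~\cite{GP}, and the counterexamples of Jorgensen and \c{S}ega~\cite{JS} to Auslander's conjecture on the vanishing of cohomology. They are thus natural candidates for commutative counterexamples to the generalized Auslander--Reiten conjecture. Our first result shows that commutativity is an obstruction.

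Call a finite set $Q\subseteq k^\times$ \emph{nonresonant} if it generates a torsion-free group and no nonempty product of its elements, with repetitions allowed, equals $1$. An example is $\{q,q^2,\dots,q^s\}$ where $q$ is not a root of unity. A complex $F$ is \emph{$Q$-exponential}, with \emph{leading matrix} $A$, if $F_j=R^n$ for a fixed $n\geq1$ and
$$\partial^F_j=A+\sum_{\lambda\in Q}\lambda^jA_\lambda\qquad\text{for all } j\in\ZZ,$$
where $A$ and the $A_\lambda$ are in $\Mat_n(\fm)$. The next theorem is proved in~\ref{prfA}. Corollary~\ref{semi} is the version for semidualizing modules.

\begin{intthm}\label{thmA}
Let $R$ be a Cohen--Macaulay local $k$-algebra of dimension $d$, and let $Q$ be nonresonant. Let $F$ and $G$ be totally acyclic $Q$-exponential complexes with the same leading matrix $A$, and assume that $\Ker(A)=\im(A)$. Set $M=\coker(\partial^F_1)$ and $N=\coker(\partial^G_1)$. Then among any $d+1$ consecutive integers there is an integer $j$ such that $\tate^j_R(M,N)\neq0$.
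\end{intthm}

In particular, when $R$ is artinian one has $\ext^j_R(M,M)\neq0$ for every $j\geq0$. Schulz's example satisfies all of the hypotheses except commutativity.

One might try to move that example to a commutative ring by representing $x$ and $y$ by matrices. The following result, proved in~\ref{prfB}, says exactly when this can be done with the free module free over $\Lambda_q$ on both sides.

\begin{intthm}\label{thmB}
For $q\in k^\times$, the following conditions are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item there exist a commutative artinian local $k$-algebra $R$, an integer $n\geq1$, and a $k$-algebra homomorphism $\Lambda_q\to\Mat_n(R)$ sending $x$ and $y$ into $\Mat_n(\fm)$, such that the column vectors and the row vectors form free $\Lambda_q$-modules;
\item $q$ is a root of unity.
\end{enumerate}
\end{intthm}

A periodic module has infinitely many self-extensions for a trivial reason. However, an extension of periodic modules need not be periodic; see Example~\ref{exGP}. Our third result treats such extensions, with no assumption on the form of the differentials. Its proof is in~\ref{prfC}.

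\begin{intthm}\label{thmC}
Let $R$ be an artinian local $k$-algebra. Let $M\neq0$ be an $R$-module with a finite filtration whose factors $X_1,\dots,X_s$ are periodic and totally reflexive. Assume that the Betti numbers satisfy $\beta_j(M)=\sum_i\beta_j(X_i)$ for $j\gg0$. Then there is an integer $m$ such that $\tate^j_R(M,M)$ does not vanish for any $m$ consecutive values of $j$. In particular, $\ext^j_R(M,M)\neq0$ for infinitely many $j$.
\end{intthm}

All three theorems rest on the next inequality, which is proved in~\ref{prfD}. It is a counting form of tensor nilpotence. The use of tensor powers to control morphisms of complexes goes back to Hopkins~\cite{Ho}, and Avramov, Iyengar and Neeman~\cite{AIN} have used it to prove intersection theorems.

\begin{intthm}\label{thmD}
Let $R$ be artinian with $\fm^r=0$. Let $E$ be a bounded minimal complex of free $R$-modules of total rank $\rho$, whose homology has total length $h$. Let $E'$ be a quotient complex of $E$ consisting of free modules, and let $u$ be the dimension over $R/\fm$ of the image of $\HH(E')\to E'/\fm E'$. Then
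$$u^r\leq r\,h\,\rho^{\,r-1}.$$
\end{intthm}

These results do not settle either form of the Auslander--Reiten conjecture, even over Gorenstein rings. The modules that we treat have bounded Betti numbers. Moreover, we do not know whether the hypothesis $\Ker(A)=\im(A)$ can be removed from Theorem~\ref{thmA} when $M=N$.

The paper is arranged as follows. Section~\ref{sec1} fixes terminology, and Section~\ref{sec2} is devoted to Theorem~\ref{thmD}. In Section~\ref{sec3} we show how vanishing of Tate cohomology produces exact complexes to which that theorem can be applied. Section~\ref{sec4} contains the proofs of Theorems~\ref{thmA} and~\ref{thmB}, and Section~\ref{sec5} contains that of Theorem~\ref{thmC}.

\section{Complete Resolutions and Tate Cohomology}\label{sec1}

Here we collect the definitions and standard facts that are needed later.

\begin{defn}
Complexes are indexed homologically, and free modules have finite rank. For complexes $F$ and $G$, an element of degree $i$ of $\Hom_R(F,G)$ is a family $f=(f_j\colon F_j\to G_{j+i})_{j\in\ZZ}$, and
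$$(\partial f)_j=\partial^G_{j+i}f_j-(-1)^if_{j-1}\partial^F_j.$$
The \emph{hard truncation} $F_{[a,b]}$ is obtained by replacing $F_j$ with $0$ for $j\notin[a,b]$; the complexes $F_{\geq a}$ and $F_{<a}$ are defined likewise. A complex $F$ of free modules is \emph{minimal} if $\partial(F)\subseteq\fm F$. A \emph{unit cycle} of $F$ is a homogeneous cycle that is not in $\fm F$.
\end{defn}

\begin{defn}
A complex $F$ of free modules is \emph{totally acyclic} if $F$ and $F^*=\Hom_R(F,R)$ are exact. The module $M=\coker(\partial^F_1)$ is then \emph{totally reflexive}, and $F$ is a \emph{complete resolution} of $M$. For an $R$-module $N$, set
$$\tate^j_R(M,N)=\HH_{-j}(\Hom_R(F,N)).$$
This module is $\ext^j_R(M,N)$ when $j\geq1$. A nonzero finitely generated module is \emph{periodic} if it is isomorphic to its $m$th syzygy in a minimal free resolution, for some $m\geq1$.
\end{defn}

\begin{fact}\label{stable}
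The functor $F\mapsto\coker(\partial^F_1)$ is a triangle equivalence from the homotopy category of totally acyclic complexes to the stable category of totally reflexive modules. Short exact sequences of totally reflexive modules yield exact triangles in the stable category. See~\cite{AM,Bu}.
\end{fact}

\begin{lem}\label{hom}
Let $F$ and $G$ be complexes of free $R$-modules such that $F^*$ and $G$ are exact, and set $N=\coker(\partial^G_1)$. Then the natural morphism $\Hom_R(F,G)\to\Hom_R(F,N)$ is a quasiisomorphism.
\end{lem}

\begin{proof}
Since $F^*$ is exact, so is each complex $\Hom_R(F,G_{[-s,-1]})$. These complexes form a tower of surjections with limit $\Hom_R(F,G_{<0})$, which is therefore exact. The kernel $Z$ of the surjection $G_{\geq0}\to N$ is exact and zero in negative degrees. Thus a null-homotopy for any morphism from a shift of $F$ to $Z$ can be built by induction from degree $0$, and $\Hom_R(F,Z)$ is exact. It follows that $\Hom_R(F,-)$ takes both of the maps $G\to G_{\geq0}\to N$ to quasiisomorphisms.
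\end{proof}

\section{Tensor Powers of Minimal Complexes}\label{sec2}

In this section $R$ is artinian with $\fm^r=0$, and tensor products are over $R$. This is where commutativity is essential.

\begin{para}\label{prfD}
\emph{Proof of Theorem~\ref{thmD}.}
Let $E''$ be the kernel of $E\to E'$. A degreewise splitting $E=E''\oplus E'$ determines a morphism $f\colon E'\to\shift E''$ whose mapping cone is isomorphic to $\shift E$. Up to sign, $f$ is a block of $\partial^E$, so its entries are in $\fm$. Hence $f^{\otimes r}=0$.

The morphism $f^{\otimes r}$ is the composition of the $r$ morphisms
$$g_i=(\shift E'')^{\otimes(i-1)}\otimes f\otimes(E')^{\otimes(r-i)}.$$
The mapping cone of $g_i$ is isomorphic to $\shift E\otimes P_i$, where $P_i$ is a bounded complex of free modules of total rank at most $\rho^{r-1}$. Filtering $P_i$ by its hard truncations gives $\len\HH(E\otimes P_i)\leq h\rho^{r-1}$. So the kernel of $\HH(g_i)$ has length at most $h\rho^{r-1}$. The composition of the maps $\HH(g_i)$ is zero, and therefore
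$$\len\HH((E')^{\otimes r})\leq r\,h\,\rho^{\,r-1}.$$

Choose homogeneous cycles $z_1,\dots,z_u$ of $E'$ that are linearly independent modulo $\fm E'$. The $u^r$ tensors $z_{i_1}\otimes\cdots\otimes z_{i_r}$ are cycles of $(E')^{\otimes r}$ that are linearly independent modulo $\fm(E')^{\otimes r}$. As $(E')^{\otimes r}$ is minimal, its homology has length at least $u^r$.
\qed
\end{para}

The inequality is used through its consequence for unbounded complexes.

\begin{cor}\label{density}
Let $E$ be an exact minimal complex of free $R$-modules whose ranks are bounded. Let $E''\subseteq E'''\subseteq E$ be subcomplexes that are degreewise direct summands of $E$. Then there is no integer $m\geq1$ such that $E'''/E''$ has a unit cycle in every degree divisible by $m$.
\end{cor}

\begin{proof}
Suppose that there is such an $m$. Unit cycles of $E'''/E''$ are also unit cycles of $E/E''$. Let $b$ bound the ranks of the modules $E_j$. For $t\geq1$, apply Theorem~\ref{thmD} to $E_{[1,mt]}$ and its quotient $(E/E'')_{[1,mt]}$. The complex $E_{[1,mt]}$ has homology only in degrees $1$ and $mt$, so $h\leq2b\len(R)$. Also, we have $\rho\leq bmt$ and $u\geq t$. Thus
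$$t^r\leq2rb\len(R)\,(bmt)^{r-1},$$
which fails for $t\gg0$.
\end{proof}

\section{Families of Complete Resolutions}\label{sec3}

The two lemmas of this section link Tate cohomology with Corollary~\ref{density}. The first one passes from vanishing in a few degrees to vanishing in all degrees, at the cost of moving in a family.

\begin{notation}\label{family}
Let $A_0$ be a commutative noetherian ring. Let $R_0=A_0\oplus\fm_0$ be a commutative $A_0$-algebra in which $\fm_0$ is a nilpotent ideal that is a free $A_0$-module. Let $B$ be a commutative noetherian $A_0$-algebra with $A_0$-algebra automorphisms $\tau_1$ and $\tau_2$, and fix $m\geq1$.

Let $\mathcal F$ and $\mathcal G$ be complexes of free $R_0\otimes_{A_0}B$-modules with chosen bases. We assume that their ranks are $m$-periodic and that their matrices satisfy
\begin{align*}
\tau_1(\partial^{\mathcal F}_j)&=\partial^{\mathcal F}_{j+m},&
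\tau_2(\partial^{\mathcal F}_j)&=\partial^{\mathcal F}_{j},&
\tau_1(\partial^{\mathcal G}_j)&=\partial^{\mathcal G}_{j},&
\tau_2(\partial^{\mathcal G}_j)&=\partial^{\mathcal G}_{j+m}.
\end{align*}
A \emph{point} is a ring homomorphism $\pi\colon B\to L$ where $L$ is a field. It yields complexes $\mathcal F^\pi$ and $\mathcal G^\pi$ over the artinian local $L$-algebra $R_0\otimes_{A_0}L$. The point $\pi$ is \emph{stable} if $\tau_1$ and $\tau_2$ map $\Ker(\pi)$ onto itself.
\end{notation}

\begin{lem}\label{open}
Let $\pi$ be a point such that $(\mathcal F^\pi)^*$ and $\mathcal G^\pi$ are exact and such that $\Hom(\mathcal F^\pi,\mathcal G^\pi)$ is exact in $m$ consecutive degrees. Then there is an element $g\in B$ with $\pi(g)\neq0$ such that $\Hom(\mathcal F^{\eta},\mathcal G^{\eta})$ is exact for every stable point $\eta$ with $\eta(g)\neq0$.
\end{lem}

\begin{proof}
Set $\mathcal N=\coker(\partial^{\mathcal G}_1)$. Since $\HH_1(\mathcal G^\pi)=0$, the $B$-module $\mathcal N$ is free on a neighborhood of $\Ker(\pi)$ in $\operatorname{Spec}(B)$. On that neighborhood $\mathcal F^*$, $\mathcal G$ and $\Hom(\mathcal F,\mathcal N)$ are complexes of vector bundles. For such a complex, exactness of the fiber in one given degree is an open condition. By Lemma~\ref{hom}, each of the three fibers at $\pi$ is exact in $m$ consecutive degrees. Choose $g$ with $\pi(g)\neq0$ so that these $3m$ conditions hold wherever $g$ does not vanish.

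Let $\eta$ be stable with $\eta(g)\neq0$. The maps $\tau_1$ and $\tau_2$ induce automorphisms of the residue field of $\Ker(\eta)$. So the ranks of the differentials of $(\mathcal F^\eta)^*$ and $\mathcal G^\eta$ are $m$-periodic, and these two complexes are exact. Lemma~\ref{hom}, applied to $\mathcal G^\eta$ and to its shift, gives
\begin{align*}
\HH_i(\Hom(\mathcal F^\eta,\mathcal G^\eta))&\cong\HH_i(\Hom(\mathcal F^\eta,\coker(\partial_1^{\mathcal G^\eta}))),\\
\HH_{i+m}(\Hom(\mathcal F^\eta,\mathcal G^\eta))&\cong\HH_i(\Hom(\mathcal F^\eta,\coker(\partial_{1+m}^{\mathcal G^\eta}))).
\end{align*}
The complexes on the right are defined over the residue field of $\Ker(\eta)$, where $\tau_2$ carries the first to the second. Thus the dimension of $\HH_i(\Hom(\mathcal F^\eta,\mathcal G^\eta))$ is $m$-periodic in $i$. It is zero for $m$ consecutive values of $i$, hence for all $i$.
\end{proof}

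The second lemma cuts an exact Hom-complex down to a much smaller one.

\begin{lem}\label{fold}
Let $R$ be an artinian local algebra over a field $K$. Let $L$ be an extension field of $K$ with a $K$-automorphism $\tau$. Let $F$ and $G$ be complexes of free $R\otimes_KL$-modules, with chosen bases and $m$-periodic ranks, that both satisfy $\partial_{j+m}=\tau(\partial_j)$. Set
$$\Hom(F,G)^\tau=\{f\in\Hom(F,G)\mid f_{j+m}=\tau(f_j)\text{ for all }j\}.$$
This is a complex of $R$-modules, and it is exact if $\Hom(F,G)$ is exact.
\end{lem}

\begin{proof}
The formula $\sigma(f)_j=\tau^{-1}(f_{j+m})$ defines an $R$-linear automorphism of the complex $\Hom(F,G)$, and $\Hom(F,G)^\tau$ is the kernel of $1-\sigma$. Given $g$, the equations $f_j-\tau^{-1}(f_{j+m})=g_j$ can be solved recursively in both directions, starting from $f_0=\dots=f_{m-1}=0$. So $1-\sigma$ is surjective, and the long exact sequence in homology finishes the proof.
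\end{proof}

\section{Nonvanishing of Tate Cohomology}\label{sec4}

We first treat the artinian case of Theorem~\ref{thmA}. The idea is to expand the Hom-complex in series, as one does for $q$-difference equations, and to observe that only finitely many exponents contribute to homology.

\begin{thm}\label{artin}
Let $R$ be an artinian local $k$-algebra, and let $Q$ be nonresonant. Let $F$ and $G$ be $Q$-exponential complexes with the same leading matrix $A$. Assume that $F^*$ and $G$ are exact and that $\Ker(A)=\im(A)$. Then $\HH_i(\Hom_R(F,G))\neq0$ for every $i\in\ZZ$.
\end{thm}

\begin{proof}
Suppose that one of these homology modules vanishes. Set $Q_1=Q\cup\{1\}$, and write
$$\partial^F_j=\sum_{\lambda\in Q_1}\lambda^jA_\lambda\qquad\text{and}\qquad\partial^G_j=\sum_{\lambda\in Q_1}\lambda^jB_\lambda$$
where $A_1=B_1=A$. Let $\Gamma\subseteq k^\times$ be the group generated by $Q$, and let $\Gamma_+$ be the monoid generated by $Q$. The group $\Gamma$ is free abelian of finite rank.

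\emph{Step 1: a family.}
Let $B=k[\Gamma\times\Gamma]$ be the group algebra, with basis elements written $\varepsilon^\gamma\delta^{\gamma'}$. Define matrices over $R\otimes_kB$ by
$$\partial^{\mathcal F}_j=\sum_{\lambda\in Q_1}\lambda^j\varepsilon^\lambda A_\lambda\qquad\text{and}\qquad\partial^{\mathcal G}_j=\sum_{\lambda\in Q_1}\lambda^j\delta^\lambda B_\lambda.$$
The functions $j\mapsto\gamma^j$ for $\gamma\in\Gamma$ are linearly independent. So the equations $\partial^F_j\partial^F_{j+1}=0$ imply that $\sum_{\lambda\mu=\gamma}\mu A_\lambda A_\mu=0$ for each $\gamma$. Hence $\mathcal F$ is a complex, and similarly so is $\mathcal G$. Let $\tau_1$ and $\tau_2$ multiply $\varepsilon^\gamma\delta^{\gamma'}$ by $\gamma$ and by $\gamma'$, respectively. This puts us in the situation of Notation~\ref{family} with $m=1$, and the augmentation $B\to k$ recovers $F$ and $G$. By Lemma~\ref{open}, the complex $\Hom(\mathcal F^\eta,\mathcal G^\eta)$ is exact for every injective point $\eta$.

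\emph{Step 2: series.}
By nonresonance, the convex hull of $Q$ in $\Gamma\otimes_\ZZ\mathbb R$ does not contain the origin. Thus the homomorphisms $\Gamma\to\mathbb R$ that are positive on $Q$ form a nonempty open set. Choose an injective one, and call it $v$. Say that a subset of $\Gamma$ is \emph{left-finite} if, for each real number $s$, it has only finitely many elements $\gamma$ with $v(\gamma)\leq s$. If $S$ is left-finite, then so is $S\Gamma_+$.

Let $K$ be the fraction field of a further copy of $k[\Gamma]$, with basis elements $b^\gamma$. Let $L$ be the field of formal series $\sum_\gamma c_\gamma\varepsilon^\gamma$ with $c_\gamma\in K$ and left-finite support. The assignment $\varepsilon^\gamma\delta^{\gamma'}\mapsto b^{\gamma'}\varepsilon^{\gamma\gamma'}$ defines an injective point $\eta\colon B\to L$. Let $\tau$ be the $K$-automorphism of $L$ that multiplies the coefficient of $\varepsilon^\gamma$ by $\gamma$. Both $\mathcal F^\eta$ and $\mathcal G^\eta$ satisfy $\partial_{j+1}=\tau(\partial_j)$. So Lemma~\ref{fold} shows that
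$$D=\Hom(\mathcal F^\eta,\mathcal G^\eta)^\tau$$
is an exact complex of modules over $R_K=R\otimes_kK$.

An element of $D_i$ is determined by its component $f_0$, which is arbitrary. In this way $D_i$ is identified with the module of series in $\varepsilon$ with left-finite support and coefficients in $\Mat_n(R_K)$. The differential is given termwise by
\begin{equation}\label{diff}
\partial_i(f\varepsilon^\gamma)=\sum_{\lambda\in Q_1}\bigl(\lambda^ib^\lambda B_\lambda f-(-1)^i\gamma^{-1}fA_\lambda\bigr)\varepsilon^{\lambda\gamma}.
\end{equation}
The summands with $\lambda\neq1$ strictly increase the value of $v$ on the exponent.

\emph{Step 3: the diagonal blocks.}
For $c\in k$, let $P(c)$ be the complex with $\Mat_n(R)$ in every degree and with $\partial_i(f)=Af-(-1)^icfA$. The summand of~\eqref{diff} with $\lambda=1$ is the differential of $P(\gamma^{-1})\otimes_kK$. The complex $P(0)$ is exact because $\Ker(A)=\im(A)$. Each $P(c)$ has at most two distinct differentials, and they depend polynomially on $c$. Hence $P(c)$ is exact for all but finitely many $c$. Choose a finite set $S\subseteq\Gamma$ containing $1$ such that $P(\gamma^{-1})$ is exact for all $\gamma\notin S$.

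\emph{Step 4: passage to finite rank.}
For a subset $U\subseteq\Gamma$ with $U\Gamma_+=U$, the series supported in $U$ form a subcomplex $D(U)$ of $D$. Let $U'\subseteq U$ be two such subsets, and assume that $U\smallsetminus U'$ does not meet $S$. We claim that $D(U)/D(U')$ is exact.

Let $z$ be a nonzero cycle, viewed as a series with support $Z\subseteq U\smallsetminus U'$, and let $\gamma\in Z$ minimize $v$. The coefficient of $\varepsilon^\gamma$ in $z$ is a cycle of the exact complex $P(\gamma^{-1})\otimes_kK$. Subtracting a suitable boundary $\partial(f\varepsilon^\gamma)$ from $z$ removes this term, and changes only terms with exponents in $\gamma\Gamma_+$. Now repeat the process. All of the exponents that occur lie in the left-finite set $Z\Gamma_+$. So the elements $f\varepsilon^\gamma$ sum to a series whose boundary is $z$, and the claim follows.

Set $U=S\Gamma_+$ and $U'=\{\gamma\in U\mid v(\gamma)>\max v(S)\}$. By the claim, $D/D(U)$ and $D(U')$ are exact. Since $D$ is exact, so is
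$$E=D(U)/D(U').$$
The set $U\smallsetminus U'$ is finite and contains $1$. Thus $E$ is a complex of free $R_K$-modules of constant finite rank, and~\eqref{diff} shows that it is minimal.

\emph{Step 5: unit cycles.}
Let $E''\subseteq E$ be spanned by the terms whose exponent $\gamma$ satisfies $v(\gamma)>0$. This is a subcomplex and a degreewise direct summand. For even $i$, take $\gamma=1$ in~\eqref{diff} and let $f$ be the identity matrix. The summand with $\lambda=1$ is $A-A=0$, and the other summands lie in $E''$. So $E/E''$ has a unit cycle in every even degree, contradicting Corollary~\ref{density}.
\end{proof}

\begin{para}\label{prfA}
\emph{Proof of Theorem~\ref{thmA}.}
By Lemma~\ref{hom}, we must show that $\Hom_R(F,G)$ is not exact in $d+1$ consecutive degrees. We argue by induction on $d$; the case $d=0$ is Theorem~\ref{artin}. When $d\geq1$, choose a nonzerodivisor $t\in\fm$. The complexes $F/tF$ and $G/tG$ satisfy the hypotheses over $R/tR$, and there is an exact sequence
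$$0\to\Hom_R(F,G)\xrightarrow{t}\Hom_R(F,G)\to\Hom_{R/tR}(F/tF,G/tG)\to0.$$
If the first complex were exact in $d+1$ consecutive degrees, then the last one would be exact in $d$ consecutive degrees, contrary to the induction hypothesis.
\qed
\end{para}

Let $C$ be a semidualizing $R$-module. As in~\cite{SSW}, a \emph{complete $\catpc$-resolution} of a module $M$ is an exact complex $T$ of $C$-projective modules, with $M\cong\coker(\partial^T_1)$, that remains exact under $\Hom_R(W,-)$ and $\Hom_R(-,W)$ for every $C$-projective module $W$. One then has $\tate^j_{\catpc}(M,N)=\HH_{-j}(\Hom_R(T,N))$.

\begin{cor}\label{semi}
Let $R$ be a Cohen--Macaulay local $k$-algebra of dimension $d$, and let $C$ be a semidualizing $R$-module. Let $Q$ be nonresonant, and let $F$ and $G$ be $Q$-exponential complexes with the same leading matrix $A$, where $\Ker(A)=\im(A)$. Assume that $C\otimes_RF$ and $C\otimes_RG$ are complete $\catpc$-resolutions of $M$ and $N$. Then $\tate^j_{\catpc}(M,N)$ does not vanish for any $d+1$ consecutive values of $j$.
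\end{cor}

\begin{proof}
The complexes $F\cong\Hom_R(C,C\otimes_RF)$ and $F^*\cong\Hom_R(C\otimes_RF,C)$ are exact. So $F$ is totally acyclic, and likewise so is $G$. Since $N\cong\Ker(C\otimes_R\partial^G_{-1})$, we have $\Hom_R(C,N)\cong\Ker(\partial^G_{-1})\cong\coker(\partial^G_1)$. Adjointness now gives $\Hom_R(C\otimes_RF,N)\cong\Hom_R(F,\coker(\partial^G_1))$, and Theorem~\ref{thmA} applies.
\end{proof}

\begin{para}\label{prfB}
\emph{Proof of Theorem~\ref{thmB}.}
The algebra $\Lambda_q$ is local and self-injective of dimension $4$, and its socle is spanned by $xy$. So each finite-dimensional $\Lambda_q$-module is the direct sum of a free module and a module killed by $xy$.

(ii)$\implies$(i). Let $n$ be the order of $-q$. A cyclic permutation matrix and a suitable diagonal matrix give invertible $a,b\in\Mat_n(k)$ with $ba=-qab$. Set $R=k[s,t]/(s^2,t^2)$, and send $x$ to $sa$ and $y$ to $tb$. The spaces of columns and of rows have dimension $4n$ over $k$, and $xy$ acts on each with rank $n$. Hence both are free.

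(i)$\implies$(ii). Let $X$ and $Y$ be the images of $x$ and $y$, and suppose that $q$ is not a root of unity. Let $c$ be an indeterminate. Over $R\otimes_kk(c)$ consider the complexes $F$ and $G$ with
$$\partial^F_j=X+q^jcY\qquad\text{and}\qquad\partial^G_j=X.$$
Left multiplication by the elements $x+q^jcy$ makes $\Lambda_q\otimes_kk(c)$ into a complex whose differentials have rank $2$, so this complex is exact. The same holds for right multiplication, and also for $x$ in place of $x+q^jcy$. The freeness assumptions therefore imply that $F$ and $G$ are totally acyclic and that $\Ker(X)=\im(X)$.

Consider the right $\Lambda_q$-module $W=\Mat_n(R)/X\Mat_n(R)$. Theorem~\ref{thmA}, with $Q=\{q\}$, says that right multiplication by the elements $x+q^jcy$ on $W\otimes_kk(c)$ does not give an exact complex. We obtain a contradiction by showing that it does.

The right $\Lambda_q$-module $\Mat_n(R)$ is free. Thus left multiplication by $X$ gives a free resolution of $W$, and the Betti numbers of $W$ are bounded. Let $V$ be a nonfree indecomposable summand of $W$. It is determined by the indecomposable pencil $x,y\colon V/\operatorname{rad}V\to\operatorname{rad}V$. Let $(e,f)$ be the dimensions of these two spaces. By Kronecker's classification of pencils, either $|e-f|=1$, or $e=f$ and the determinant of $x+cy$ is a nonzero polynomial in $c$. The syzygy of $V$ is indecomposable, and it is either simple or has dimensions $(2e-f,e)$. So if $f=e+1$, then some syzygy of $V$ is simple, with dimensions $(1,0)$; and if $e=f+1$, then the dimensions of the syzygies grow without bound. We conclude that $e=f$.

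It follows that each $x+q^jcy$ maps the top of $V\otimes_kk(c)$ isomorphically onto its radical. Hence the complex is exact on every summand of $W$, as desired.
\qed
\end{para}

The conclusion of Theorem~\ref{thmA} can fail without nonresonance.

\begin{ex}
Assume that $k$ does not have characteristic $2$, and set $R=k[x,y]/(x^2,y^2)$. The differentials $x+(-1)^jy$ and $x$ define totally acyclic complexes $F$ and $G$ with leading matrix $x$. The complex $\Hom_R(F,R/xR)$ is given by multiplication by $\pm y$ on $k[y]/(y^2)$, so it is exact.
\end{ex}

\section{Extensions of Periodic Modules}\label{sec5}

This section contains the proof of Theorem~\ref{thmC}. We begin with an example from~\cite{GP} that is covered by both Theorem~\ref{thmA} and Theorem~\ref{thmC}.

\begin{ex}\label{exGP}
Let $q\in k^\times$ have infinite order, and set
$$R=k[x_1,x_2,x_3,x_4]/(x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_3x_4,\ qx_1x_3+x_2x_3,\ x_1x_4+x_2x_4).$$
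This ring has length $8$, and the ideals $x_1R$ and $x_2R$ have length $4$. So $R/x_1R$ and $R/x_2R$ are periodic and totally reflexive. The matrices
$$\partial_j=\begin{pmatrix}x_1&x_4+q^jx_3\\0&x_2\end{pmatrix}$$
give a minimal complete resolution of an extension of $R/x_2R$ by $R/x_1R$. Gasharov and Peeva show that this extension is not periodic.
\end{ex}

\begin{defn}
Fix $m\geq1$, and let $\sigma$ shift sequences indexed by $\ZZ$ through $m$ places. A sequence of matrices over a $k$-algebra, of $m$-periodic sizes, is \emph{recurrent} if it is killed by a nonzero polynomial in $k[\sigma]$. Sums and products of recurrent sequences are recurrent. A recurrent sequence that vanishes for $j\gg0$ is zero.
\end{defn}

\begin{lem}\label{rec}
Let $R$ and $M$ be as in Theorem~\ref{thmC}, and let $m$ be an even common period of the modules $X_i$. Let $T^i$ be an $m$-periodic minimal complete resolution of $X_i$. Then $M$ is stably isomorphic to $\coker(\partial^F_1)$ for a minimal totally acyclic complex $F$ whose differential is recurrent and block upper triangular, with diagonal blocks $\partial^{T^1},\dots,\partial^{T^s}$.
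\end{lem}

\begin{proof}
For complexes $T$ and $G$ with recurrent differentials, the recurrent families form a subcomplex $\Hom^{\mathrm{rec}}(T,G)$ of $\Hom_R(T,G)$. We claim that the inclusion is a quasiisomorphism when $T=T^i$ and $G=T^l$.

Group the components of a family according to their indices modulo $m$. This gives $\Hom_R(T^i,T^l)\cong P\otimes_{k[\sigma^{-1}]}k^\ZZ$, where $P$ is a complex of free $k[\sigma^{-1}]$-modules with
$$P/\sigma^{-1}P\cong\Hom_R(T^i_{[0,m-1]},T^l).$$
The last complex is exact, so $P\otimes_{k[\sigma^{-1}]}k(\sigma)$ is exact by semicontinuity of rank. The $k[\sigma^{-1}]$-module $k^\ZZ$ is divisible, and its torsion submodule consists of the recurrent sequences. The quotient is therefore a vector space over $k(\sigma)$. Hence $\Hom_R(T^i,T^l)/\Hom^{\mathrm{rec}}(T^i,T^l)$ is exact, as claimed. By the five lemma, the claim extends to any $G$ with a recurrent block triangular differential whose diagonal blocks are among the $\partial^{T^l}$.

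We now build $F$ by induction on $s$. Let $G$ be the complex constructed for the submodule of $M$ with factors $X_1,\dots,X_{s-1}$. By Fact~\ref{stable}, the module $M$ corresponds to the mapping cone of a morphism $\shift^{-1}T^s\to G$. By the claim, this morphism is homotopic to a recurrent one. Let $F$ be the mapping cone of the latter.

For $j\gg0$, the dimension of $\HH_j(F\otimes_Rk)$ is $\beta_j(M)$, which by hypothesis is the rank of $F_j$. So $\partial^F_j\otimes_Rk=0$ for $j\gg0$. Since this sequence is recurrent, $F$ is minimal.
\end{proof}

\begin{para}\label{prfC}
\emph{Proof of Theorem~\ref{thmC}.}
Extending scalars, we assume that $k$ is algebraically closed. Let $m$ and $F$ be as in Lemma~\ref{rec}. For fixed $j$, the function $i\mapsto\partial^F_{j+mi}$ is a finite linear combination of functions $\binom{i}{e}\lambda^i$, with $\lambda\in k^\times$ and with matrices over $\fm$ as coefficients. Replace $m$ by a suitable multiple. We may then assume that the elements $\lambda$ generate a torsion-free group $\Gamma$. In positive characteristic the functions $\binom{i}{e}$ are periodic, so we may also assume that only $e=0$ occurs there. We show that this $m$ has the required property.

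Set $\mathcal O=k[w][\Gamma]$, with basis elements $w^e\varepsilon^\gamma$; the variable $w$ is omitted in positive characteristic. Let $\tau$ be the automorphism of $\mathcal O$ given by $w\mapsto w+1$ and $\varepsilon^\gamma\mapsto\gamma\varepsilon^\gamma$. Sending $w^e\varepsilon^\gamma$ to the sequence $(i^e\gamma^i)_{i\in\ZZ}$ embeds $\mathcal O$ in the ring $k^\ZZ$, and $\tau$ corresponds to the shift. Therefore $F$ is the specialization at $w=0$ and $\varepsilon^\gamma=1$ of a complex over $R\otimes_k\mathcal O$ that satisfies $\partial_{j+m}=\tau(\partial_j)$. The differential of this complex has entries in $\fm\otimes_k\mathcal O$. It is block upper triangular, with the same diagonal blocks as $\partial^F$.

Let $\mathcal F$ and $\mathcal G$ be the two copies of this complex over $\mathcal O\otimes_k\mathcal O$. Choose a finitely generated subring $A_0\subseteq k$ that contains $\Gamma$, the structure constants for a basis of $\fm$, and the coefficients of $\partial_1,\dots,\partial_m$. Then $\mathcal F$ and $\mathcal G$ are defined over $B=A_0[w_1,w_2][\Gamma\times\Gamma]$, again without the $w_i$ in positive characteristic. We are in the situation of Notation~\ref{family}, and there is a point $\pi\colon B\to k$ with $\mathcal F^\pi=\mathcal G^\pi=F$.

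Suppose that $\tate^j_R(M,M)=0$ for $m$ consecutive values of $j$. By Lemma~\ref{hom}, the point $\pi$ satisfies the hypotheses of Lemma~\ref{open}; let $g\neq0$ be the resulting element of $B$. The ring $A_0$ is a domain that is finitely generated over $\ZZ$. So it has a maximal ideal $\mathfrak n$ that avoids a nonzero coefficient of $g$, and the field $A_0/\mathfrak n$ is finite. Let $L$ be the fraction field of the domain $B/\mathfrak nB$. The point $\eta\colon B\to L$ is stable and satisfies $\eta(g)\neq0$. Hence $\Hom(\mathcal F^\eta,\mathcal G^\eta)$ is exact.

Because $A_0/\mathfrak n$ is finite, $\tau_1$ and $\tau_2$ have finite order on $B/\mathfrak nB$. Thus $\mathcal F^\eta$ and $\mathcal G^\eta$ are periodic, with a common period $m'$ divisible by $m$. Apply Lemma~\ref{fold} with this period and with the identity automorphism of $L$. It shows that the $m'$-periodic families form an exact subcomplex $E$ of $\Hom(\mathcal F^\eta,\mathcal G^\eta)$. This is a minimal complex of free modules of bounded rank over the artinian local ring $R_0\otimes_{A_0}L$.

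The first diagonal block gives a nonzero $m$-periodic subcomplex $T$ of both $\mathcal F^\eta$ and $\mathcal G^\eta$. Let $E'''\subseteq E$ consist of the families with image in $T$, and let $E''\subseteq E'''$ consist of those that also vanish on $T$. These are subcomplexes and degreewise direct summands of $E$. The quotient $E'''/E''$ is the complex of $m'$-periodic families in $\Hom(T,T)$. Since $m$ is even, the identity matrices form a unit cycle of this complex in every degree divisible by $m$. This contradicts Corollary~\ref{density}.
\qed
\end{para}

\end{document}
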